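\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{\mathbb{P}^{\varepsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ld}{\mathbb{L}^2_d}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{{\rm T}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}\ }
\DeclareMathOperator{\dist}{dist}

\title{Large Deviations for Non-Markovian Diffusions\\
by an $L^p$ Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Laplace principle of Ma, Ren, Touzi \&
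Zhang \cite{MRTZ} for small noise stochastic differential equations with
path-dependent Lipschitz coefficients. The Laplace transform is an $L^p$ norm
with $p=1/\e$, and its limit is a weighted supremum norm on the space of
controls. One Gronwall estimate shows that the Euler scheme converges uniformly
in all these norms. The theorem then reduces to the convergence of $L^p$ norms
to the supremum norm on a Euclidean space. The proof uses no change of measure,
no variational formula and no earlier large deviation result. We also recover
the asymptotics of exit probabilities, for a larger class of domains.
\end{abstract}

\noindent{\bf Key words:} Large deviations, Laplace principle, path-dependent
stochastic differential equations, Euler scheme.

\noindent{\bf AMS subject classifications:} 60F10, 60H10.

\section{Introduction}

When the noise in a differential equation is small, a macroscopic departure
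from the deterministic motion is exponentially unlikely. The exponent is the
least energy of a control which produces the same departure. For Markov
diffusions, this is the theory of Freidlin \& Wentzell \cite{FW}.

This paper is concerned with the non-Markovian equation
\[
 dX_t=b_t(B,X)\,dt+\sigma_t(B,X)\,dB_t,\qquad B=\sqrt\e\,W,
\]
where $W$ is a Brownian motion and the coefficients are Lipschitz functions of
the past of $(B,X)$. Ma, Ren, Touzi \& Zhang \cite[Theorem 2.2]{MRTZ} identified
the limit of $-\e\ln\E[e^{-\xi(B,X)/\e}]$ by means of quadratic backward SDEs,
Girsanov's theorem and BMO estimates. Our objective is to prove their theorem
from It\^o's formula and the inequalities of Doob and Gronwall.

Several other routes to such results are known. The classical one starts from
Schilder's theorem, transfers it to a discretized equation by the contraction
principle, shows that the discretization is an exponentially good
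approximation, and ends with Varadhan's lemma. See Dembo \& Zeitouni
\cite[Section 5.6]{DZ}, and Mohammed \& Zhang \cite{MZ} for equations with
delay. Non-Markovian coefficients were also treated by Gao \& Liu \cite{GL}, and
by Puhalskii \cite{Puh04} through exponential tightness and maxingale problems.
The shortest proofs we know start from the variational formula of Bou\'e \&
Dupuis \cite{BD}, and pass to the limit in a stochastic control problem. This is
done by weak convergence in Chiarini \& Fischer \cite{CF}, and by direct
Lipschitz estimates in Lipshutz \cite{Lip}. Recently, Criens, Hartmann \& Kupper
\cite{CHK} obtained an $L^p$ variational formula on Wiener space, and used it to
compare the stochastic and deterministic values quantitatively for
path-dependent Lipschitz coefficients. In these proofs, a substantial part of
the work is carried by the variational formula.

Our argument needs none of these results. It rests on three points. First, the
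Laplace transform and its limit are both norms, so that the effect of an
approximation is bounded by the triangle inequality. Second, the It\^o integral
and the integral against a control obey the same inequality in their respective
norms. Hence the textbook error estimate for the Euler scheme holds uniformly in
$\e$, and it includes the controlled equation as the case $\e=0$. Third, for the
Euler scheme the Laplace transform is a finite-dimensional Gaussian integral.
The upper and lower bounds are obtained together, with no compactness argument
and no truncation of the coefficients.

The ingredients have precedents. Discretization is the basis of the classical
route. Writing large deviations as the convergence of $L^{1/\e}$ norms to a
weighted supremum is the viewpoint of Puhalskii \cite{Puh01}, in whose language
our norm $\cN_0$ is an idempotent Wiener expectation. The case $\e>0$ of
inequality \eqref{eq:ito} is Zakai's moment inequality \cite{Zakai}, which we
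reprove. Moments of order $1/\e$ have been used to obtain exponential estimates,
for instance in \cite[Lemma 5.6.18]{DZ} and by Xu \& Zhang \cite{XZ}. Our
contribution is to keep the whole proof inside these norms, down to $\e=0$,
which makes the general theorems of large deviation theory unnecessary.

Section \ref{sec:main} states the results. Section \ref{sec:laplace} contains
the complete proof of the main theorem. Section \ref{sec:exit} deduces the
second large deviation theorem of \cite{MRTZ}, on exit probabilities. We do not
revisit the Eikonal equation of \cite{MRTZ}, which concerns only the
deterministic limit.

\section{Problem formulation and main results}\label{sec:main}

Fix $T>0$. Let $\Omega_d$ be the space of continuous paths
$\omega:[0,T]\to\R^d$ with $\omega_0=0$, and let $B$ be its canonical process.
For $\e>0$, let $\Pe$ be the law under which $B/\sqrt\e$ is a Brownian motion,
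with expectation $\E^\e$. Set $\hat\Omega:=\Omega_d\times C^0([0,T],\R^n)$. For
any path $z$, write $\|z\|_t:=\sup_{s\le t}|z_s|$ and $\|z\|:=\|z\|_T$. Matrices
carry the Frobenius norm, and $|\cdot|_q$ is the norm of $L^q([0,T])$. We study
\begin{equation}\label{eq:sde}
 X_t=x_0+\int_0^t b_s(B,X)\,ds+\int_0^t\sigma_s(B,X)\,dB_s,
 \qquad \Pe\text{-a.s.},
\end{equation}
where $b$ and $\sigma$ are Borel maps from $[0,T]\times\hat\Omega$ to $\R^n$ and
$\R^{n\times d}$.

\begin{assum}\label{ass:lip}
There is a constant $L$ such that, for $f\in\{b,\sigma\}$,
\[
 |f_t(z)-f_t(z')|\le L\|z-z'\|_t
 \quad\text{for all }t\in[0,T],\ z,z'\in\hat\Omega.
\]
Moreover, $\int_0^T\big(|b_t(0)|+|\sigma_t(0)|^2\big)dt<\infty$.
\end{assum}

The Lipschitz condition makes the coefficients non-anticipative. The
integrability condition is implicit in \cite{MRTZ}, since the integrals in
\eqref{eq:sde} are not defined without it. The coefficients may be unbounded,
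degenerate, and merely measurable in time.

By Picard iteration, \eqref{eq:sde} has a unique strong solution. Likewise, each
control $\alpha\in\Ld:=L^2([0,T],\R^d)$ determines a unique path
$z^\alpha=(\omega^\alpha,x^\alpha)$ by
\[
 \omega^\alpha_t=\int_0^t\alpha_s\,ds,\qquad
 x^\alpha_t=x_0+\int_0^t b_s(z^\alpha)\,ds
 +\int_0^t\sigma_s(z^\alpha)\alpha_s\,ds.
\]

\subsection{The Laplace transform}

The main result is Theorem 2.2 of \cite{MRTZ}.

\begin{thm}\label{thm:laplace}
Let Assumption \ref{ass:lip} hold, and let $\xi:\hat\Omega\to\R$ be bounded and
uniformly continuous. Then, as $\e\to0$,
\[
 L^\e_0:=-\e\ln\E^\e\big[e^{-\xi(B,X)/\e}\big]
 \;\longrightarrow\;
 L_0:=\inf_{\alpha\in\Ld}\Big\{\xi(\omega^\alpha,x^\alpha)
 +\frac12\int_0^T|\alpha_t|^2dt\Big\}.
\]
\end{thm}

This theorem is proved in Section \ref{sec:laplace}.

\subsection{Exit from a domain before a given time}

For an open set $O\subset\R^n$, let $H:=\inf\{t>0:X_t\notin O\}$.

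\begin{assum}\label{ass:ell}
The coefficients $b$ and $\sigma$ are bounded, and $a:=\sigma\sigma^\tp$ has a
bounded inverse.
\end{assum}

\begin{thm}\label{thm:exit}
Let Assumptions \ref{ass:lip} and \ref{ass:ell} hold, and let $O$ be the
interior of its closure $\bar O$. Then, as $\e\to0$,
\[
 -\e\ln\Pe[H<T]\;\longrightarrow\;
 Q_0:=\inf\Big\{\tfrac12|\alpha|_2^2:\ \alpha\in\Ld,\
 x^\alpha_t\notin O\text{ for some }t\le T\Big\}.
\]
\end{thm}

This contains \cite[Theorem 2.5]{MRTZ}, where $O$ is bounded with $C^3$
boundary. The proof is in Section \ref{sec:exit}. As in \cite{MRTZ}, the drift
may also depend on $\e$ in both theorems; see Remark \ref{rem:drift}.

\section{Asymptotics of Laplace transforms}\label{sec:laplace}

We regard the controlled equation as the case $\e=0$ of \eqref{eq:sde}. In that
case the sample space is $\Ld$, we set $B(\alpha):=\omega^\alpha$ and
$X(\alpha):=x^\alpha$, and $dB_t$ means $\alpha_t\,dt$. A process is then called
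adapted if it is measurable in time and its value at time $t$ is unchanged when
$\alpha$ is replaced by $\alpha\one_{[0,t]}$. For $\e>0$, adapted means
progressively measurable.

For every $\e\in[0,\frac14]$, the process $Z:=(B,X)$ takes values in $\R^m$,
$m:=d+n$, and solves
\[
 dZ_t=\hat b_t(Z)\,dt+\hat\sigma_t(Z)\,dB_t,\qquad Z_0=z_0:=(0,x_0),\qquad
 \hat b:=\begin{pmatrix}0\\ b\end{pmatrix},\quad
 \hat\sigma:=\begin{pmatrix}I_d\\ \sigma\end{pmatrix}.
\]
We also write $z_0$ for the constant path. For a random variable $\zeta$, define
\[
 \cN_\e[\zeta]:=\big(\E^\e|\zeta|^{1/\e}\big)^\e\quad\text{for }\e>0,
 \qquad
 \cN_0[\zeta]:=\sup_{\alpha\in\Ld}|\zeta(\alpha)|\,e^{-|\alpha|_2^2/2}.
\]
Each $\cN_\e$, $\e\in[0,\frac14]$, is a monotone norm with $\cN_\e[1]=1$. It
satisfies monotone convergence and Minkowski's integral inequality. Bounding a
maximum by a sum when $\e>0$, we also have
\begin{equation}\label{eq:max}
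 \cN_\e\Big[\max_{0\le k<N}|\zeta_k|\Big]
 \le N^\e\max_{0\le k<N}\cN_\e[\zeta_k].
\end{equation}
Since $\cN_\e[e^{-\xi(Z)}]=e^{-L_0^\e}$ and $\cN_0[e^{-\xi(Z)}]=e^{-L_0}$,
Theorem \ref{thm:laplace} says that $\e\mapsto\cN_\e[e^{-\xi(Z)}]$ is continuous
at $0$. We shall exhibit this function as a uniform limit of functions which are
continuous at $0$. Throughout this section, constants $C$ depend neither on $\e$
nor on $N$.

\begin{lem}\label{lem:gronwall}
Let $\e\in[0,\frac14]$ and $U_t=\int_0^t\beta_s\,ds+\int_0^t\gamma_s\,dB_s$,
with $\beta,\gamma$ adapted. Suppose that
\[
 |\beta_s|\le L\|U\|_s+\beta'_s,\quad
 |\gamma_s|\le L\|U\|_s+\gamma'_s,\quad\text{where}\quad
 \cN_\e[\beta'_s]\le f(s),\quad \cN_\e[\gamma'_s]\le g(s),
\]
for some $f\in L^1([0,T])$ and $g\in L^2([0,T])$. Then
$\cN_\e\big[\|U\|\big]\le C(|f|_1+|g|_2)$, where $C$ depends only on $L$ and
$T$.
\end{lem}

\begin{proof}
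{\bf 1.} Let $M:=\int_0^\cdot\gamma_s\,dB_s$. We first show that, if
$\cN_\e[\gamma_s]\le h(s)$ with $h\in L^2([0,T])$, then
\begin{equation}\label{eq:ito}
 \cN_\e\big[\|M\|_t\big]\le2\Big(\int_0^th(s)^2ds\Big)^{1/2}.
\end{equation}
For $\e>0$, put $p:=1/\e$. By stopping, we may assume that $M$ is bounded. By
It\^o's formula and H\"older's inequality, $u(t):=\E^\e|M_t|^p$ is absolutely
continuous and
\[
 u'(t)\le\e\,\frac{p(p-1)}2\,\E^\e\big[|M_t|^{p-2}|\gamma_t|^2\big]
 \le\frac p2\,u(t)^{1-2/p}h(t)^2.
\]
Thus $\frac{d}{dt}(u+\delta)^{2/p}\le h^2$ for every $\delta>0$, and so
$u(t)^{2/p}\le\int_0^th^2ds$. Doob's inequality, whose constant is
$p/(p-1)\le2$, gives \eqref{eq:ito}.

For $\e=0$, fix $\alpha$ and put $\lambda_s:=\int_0^s|\alpha_r|^2dr$. Since
$\gamma$ is adapted,
$|\gamma_s(\alpha)|=|\gamma_s(\alpha\one_{[0,s]})|\le h(s)e^{\lambda_s/2}$. By
the Cauchy--Schwarz inequality,
\[
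 \|M(\alpha)\|_t^2\le\int_0^th^2ds\int_0^te^{\lambda_s}|\alpha_s|^2ds
 \le e^{|\alpha|_2^2}\int_0^th^2ds,
\]
which gives \eqref{eq:ito} again.

\step{2} The hypotheses are preserved if $U$ is stopped when $|U|$ reaches a
given level. By monotone convergence, we may therefore assume that the
nondecreasing function $\phi(t):=\cN_\e[\|U\|_t]$ is bounded. Minkowski's
inequality and \eqref{eq:ito} yield
\[
 \phi(t)\le\int_0^t(L\phi+f)\,ds+2\Big(\int_0^t(L\phi+g)^2ds\Big)^{1/2}
 \le|f|_1+2|g|_2+C\Big(\int_0^t\phi^2ds\Big)^{1/2}.
\]
It remains to square and apply Gronwall's inequality.
\end{proof}

We next introduce the Euler scheme. Let
$\kappa(t):=1+|\hat b_t(z_0)|+|\hat\sigma_t(z_0)|^2$, and choose
$0=t_0<\dots<t_N=T$ so that $\kappa$ has integral $|\kappa|_1/N$ on each
$I_k:=[t_k,t_{k+1}]$. Let $\chi_k$ be the function equal to $0$ before $t_k$,
equal to $1$ after $t_{k+1}$, and affine on $I_k$. Define polygonal paths by
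\begin{equation}\label{eq:euler}
 \Gamma^0:=z_0,\qquad
 \Gamma^{k+1}:=\Gamma^k+\chi_k\Big(\int_{I_k}\hat b_t(\Gamma^k)\,dt
 +\int_{I_k}\hat\sigma_t(\Gamma^k)\,dB_t\Big),
 \qquad Z^N:=\Gamma^N.
\end{equation}
The whole path $\Gamma^k$ is determined by $B$ up to time $t_k$.

\begin{lem}\label{lem:euler}
For all $\e\in[0,\frac14]$ and $N\ge1$, we have
$\cN_\e\big[\|Z-Z^N\|\big]\le CN^{-1/4}$.
\end{lem}

\begin{proof}
{\bf 1.} Lemma \ref{lem:gronwall}, applied to $U=Z-z_0$ with $f=\kappa$ and
$g=\sqrt\kappa$, gives $\cN_\e[\|Z-z_0\|]\le C$. Hence
$\cN_\e[\hat b_t(Z)]\le C\kappa(t)$ and
$\cN_\e[\hat\sigma_t(Z)]\le C\sqrt{\kappa(t)}$. Applied to
$U=\int_0^\cdot\one_{I_k}dZ$, the lemma now shows that
$D_k:=\sup_{t\in I_k}|Z_t-Z_{t_k}|$ satisfies $\cN_\e[D_k]\le CN^{-1/2}$. By
\eqref{eq:max},
\[
 \cN_\e[D]\le CN^{\e-1/2}\le CN^{-1/4},\quad\text{where}\quad D:=\max_kD_k.
\]

\step{2} Let $Y_0:=z_0$ and
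$dY_t:=\hat b_t(\Gamma^k)\,dt+\hat\sigma_t(\Gamma^k)\,dB_t$ on $I_k$. Then
$\Gamma^k=\Pi_kY$, where $\Pi_k$ interpolates a path linearly at
$t_0,\dots,t_k$ and keeps it constant after $t_k$. For $t\in I_k$, and also for
$(k,t)=(N,T)$,
\begin{equation}\label{eq:interp}
 \|Z-\Gamma^k\|_t\le\|Z-\Pi_kZ\|_t+\|\Pi_k(Z-Y)\|_t\le2D+\|Z-Y\|_t.
\end{equation}
So Lemma \ref{lem:gronwall} applies to $U=Z-Y$ with $\beta'=\gamma'=2LD$, and
gives $\cN_\e[\|Z-Y\|]\le CN^{-1/4}$. We conclude by \eqref{eq:interp} with
$(k,t)=(N,T)$.
\end{proof}

For the Euler scheme, the theorem is a statement about an integral over
$\R^{mN}$.

\begin{lem}\label{lem:finite}
Fix $N$, and let $F:\hat\Omega\to[0,\infty)$ be bounded and continuous. Then
$\cN_\e[F(Z^N)]\to\cN_0[F(Z^N)]$ as $\e\to0$.
\end{lem}

\begin{proof}
The vector $\mu_k(z):=\int_{I_k}\hat b_t(z)\,dt$ and the symmetric nonnegative
matrix
$S_k(z):=\big(\int_{I_k}\hat\sigma_t(z)\hat\sigma_t(z)^\tp dt\big)^{1/2}$ are
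continuous in $z$. For $y=(y_0,\dots,y_{N-1})\in(\R^m)^N$, define
\[
 \Phi^0:=z_0,\qquad
 \Phi^{k+1}:=\Phi^k+\chi_k\big(\mu_k(\Phi^k)+S_k(\Phi^k)y_k\big),\qquad
 \psi(y):=F(\Phi^N(y))\,e^{-|y|^2/2}.
\]
The function $\psi$ is continuous, bounded and integrable.

\step{1} Let $\e>0$. Given the past up to $t_k$, the stochastic integral in
\eqref{eq:euler} is centered Gaussian with covariance $\e S_k(\Gamma^k)^2$. Thus
$Z^N$ has the law of $\Phi^N(y)$, when $y$ is centered Gaussian with covariance
$\e I_{mN}$. Consequently,
\[
 \cN_\e[F(Z^N)]=(2\pi\e)^{-\e mN/2}\,\|\psi\|_{L^{1/\e}(\R^{mN})}
 \;\longrightarrow\;\sup\psi\quad\text{as }\e\to0.
\]

\step{2} Let $\e=0$. For given $k$ and $z$, write $S:=S_k(z)$ and
$A\alpha:=\int_{I_k}\hat\sigma_t(z)\alpha_t\,dt$ for $\alpha\in L^2(I_k,\R^d)$.
Since $AA^*=S^2$, the polar decomposition $A^*=JS$ provides a linear contraction
$J$ with $A=SJ^*$ and $AJ=S$. So each vector $A\alpha$ equals $Sy_k$ for some
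$y_k$ of no larger norm than $\alpha$, and conversely. By induction on $k$, for
each $\alpha\in\Ld$ there is $y$ with $\Phi^N(y)=Z^N(\alpha)$ and
$|y|\le|\alpha|_2$, and for each $y$ there is $\alpha$ with
$Z^N(\alpha)=\Phi^N(y)$ and $|\alpha|_2\le|y|$. Therefore
$\cN_0[F(Z^N)]=\sup\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Let $F\ge0$ be bounded and uniformly continuous. For each $\eta>0$, there is
$C_\eta$ such that $|F(z)-F(z')|\le\eta+C_\eta\|z-z'\|$ for all $z,z'$. By the
triangle inequality and Lemma \ref{lem:euler},
\[
 \sup_{0\le\e\le1/4}\big|\cN_\e[F(Z)]-\cN_\e[F(Z^N)]\big|
 \le\eta+C_\eta\,CN^{-1/4}.
\]
The left-hand side thus tends to $0$ as $N\to\infty$, and Lemma \ref{lem:finite}
implies that
\begin{equation}\label{eq:limit}
 \cN_\e[F(Z)]\longrightarrow\cN_0[F(Z)]\quad\text{as }\e\to0.
\end{equation}
Choose $F=e^{-\xi}$ and take logarithms.
\end{proof}

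\begin{rem}\label{rem:drift}
Let $Z^\e$ be the solution with a drift $b^\e$ in place of $b$, where
$\delta_\e:=\sup|b^\e-b|\to0$. This covers \cite[Remark 2.3]{MRTZ}. Lemma
\ref{lem:gronwall}, applied to $U=Z^\e-Z$ with $\beta'=\delta_\e$ and
$\gamma'=0$, gives $\cN_\e[\|Z^\e-Z\|]\le C\delta_\e$. Hence \eqref{eq:limit}
holds with $Z^\e$ on the left. So do Theorems \ref{thm:laplace} and
\ref{thm:exit}, because the next section uses the law of $Z$ only through
\eqref{eq:limit}.
\end{rem}

\section{Asymptotics of the exit probability}\label{sec:exit}

We first pass from functions to sets by the usual argument. For
$E\subset\hat\Omega$, let $I(E):=\inf\{\frac12|\alpha|_2^2:z^\alpha\in E\}$. If
$E$ is Borel, then $\cN_\e[\one_E(Z)]=\Pe[Z\in E]^\e$ and
$\cN_0[\one_E(Z)]=e^{-I(E)}$.

\begin{prop}\label{prop:ldp}
Under Assumption \ref{ass:lip}, for $G\subset\hat\Omega$ open and
$K\subset\hat\Omega$ closed,
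\[
 \liminf_{\e\to0}\e\ln\Pe[Z\in G]\ge-I(G),\qquad
 \limsup_{\e\to0}\e\ln\Pe[Z\in K]\le-I(K).
\]
\end{prop}

\begin{proof}
{\bf 1.} The functions $1\wedge j\dist(\cdot,G^c)$ increase to $\one_G$ as
$j\to\infty$. The first bound follows from \eqref{eq:limit} and monotone
convergence for $\cN_0$.

\step{2} We check that $z^{\alpha^j}\to z^\alpha$ whenever $\alpha^j\to\alpha$
weakly in $\Ld$. If $\Gamma^k(\alpha^j)\to\Gamma^k(\alpha)$, then the integrands
in \eqref{eq:euler} converge uniformly, and so
$\Gamma^{k+1}(\alpha^j)\to\Gamma^{k+1}(\alpha)$. Thus
$Z^N(\alpha^j)\to Z^N(\alpha)$ for each $N$. The claim follows because, by Lemma
\ref{lem:euler} with $\e=0$, $Z^N\to Z$ uniformly on bounded subsets of $\Ld$.

\step{3} Let $F_j:=(1-j\dist(\cdot,K))^+\ge\one_K$ and
$c:=\inf_j\cN_0[F_j(Z)]$. By \eqref{eq:limit},
$\limsup_{\e\to0}\Pe[Z\in K]^\e\le c$. If $c=0$, we are done. Otherwise, choose
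$\alpha^j$, $j\ge2$, with
\[
 F_j(z^{\alpha^j})\,e^{-|\alpha^j|_2^2/2}\ge(1-1/j)\,c.
\]
This sequence is bounded, and $\dist(z^{\alpha^j},K)<1/j$. A weak limit point
$\alpha$ satisfies $e^{-|\alpha|_2^2/2}\ge c$, and $z^\alpha\in K$ by Step 2.
Hence $c\le e^{-I(K)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
Consider the open set $G$ and the closed set $K$ given by
\begin{align*}
 G&:=\{(\omega,x):x_t\notin\bar O\text{ for some }t\le T\},\\
 K&:=\{(\omega,x):x_t\notin O\text{ for some }t\le T\}.
\end{align*}
By continuity of the paths, $\{Z\in G\}\subset\{H<T\}\subset\{Z\in K\}$. Since
$I(K)=Q_0$, Proposition \ref{prop:ldp} reduces the theorem to the inequality
$I(G)\le I(K)$.

Let $\alpha\in\Ld$ and $\tau\le T$ be such that $x^\alpha_\tau\notin O$. For
$h\in(0,T)$, put $s:=(\tau-h)^+$. As $O$ is the interior of $\bar O$, there is
$y\notin\bar O$ with $|y-x^\alpha_\tau|\le h$. Set $v:=(y-x^\alpha_s)/h$. Since
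$b$ and $\sigma$ are bounded,
\[
 h|v|^2\le Ch+C\int_s^\tau|\alpha_t|^2dt\longrightarrow0
 \quad\text{as }h\to0.
\]
We follow $z^\alpha$ up to time $s$, and then steer in a straight line to $y$.
That is, let $\tilde z=(\tilde\omega,\tilde x)$ coincide with $z^\alpha$ on
$[0,s]$, and satisfy on $[s,s+h]$
\[
 \tilde x_t=x^\alpha_s+(t-s)v,\qquad
 \frac{d\tilde\omega_t}{dt}
 =\sigma_t(\tilde z)^\tp a_t(\tilde z)^{-1}\big(v-b_t(\tilde z)\big).
\]
The last equation has a solution, because its right-hand side is
non-anticipative, Lipschitz in $\tilde\omega$, and bounded by $C(1+|v|)$. Let
$\tilde\alpha:=d\tilde\omega/dt$ on $[0,s+h]$ and $\tilde\alpha:=0$ afterwards.
Then $z^{\tilde\alpha}=\tilde z$ on $[0,s+h]$, so that
$x^{\tilde\alpha}_{s+h}=y\notin\bar O$. Therefore
\[
 I(G)\le\tfrac12|\tilde\alpha|_2^2\le\tfrac12|\alpha|_2^2+Ch(1+|v|^2).
\]
Letting $h\to0$ and minimizing over $\alpha$ gives $I(G)\le I(K)$.
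\end{proof}

\end{document}
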